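\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\htop}{h_{top}}
\DeclareMathOperator{\sep}{sep}

\title[Entropy in the hyperspace of continua]{On entropy in the hyperspace of continua of a graph: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jeli\'c and Oprocha that a continuous map $f$ of a topological graph $G$ and the map $\tilde f$ induced on the hyperspace $C(G)$ of subcontinua have equal topological entropy. The key observation is that the continua through a given point have only polynomially many distinguishable orbit segments.

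The original proof classifies the recurrent continua by means of the structure theory of graph maps. The present one uses only the definition of entropy.
\end{abstract}

\maketitle

\section{Introduction}

A continuous selfmap $f$ of a compact metric space $X$ moves sets as well as points. It therefore induces a map $\bar f$ on the hyperspace $2^X$ of nonempty compact subsets of $X$, and a map $\tilde f$ on the smaller hyperspace $C(X)$ of subcontinua. Both systems contain a copy of $(X,f)$, and one may ask how much complexity they add to it. Questions of this kind go back to Bauer and Sigmund~\cite{BS}. For topological entropy the increase can be drastic: $\bar f$ has infinite entropy as soon as $f$ has positive entropy (see~\cite{BS,KO}), and $\tilde f$ can have infinite entropy for a zero entropy map of a dendrite (see~\cite{AIM}). Our purpose is to give an elementary proof of the following theorem of Jeli\'c and Oprocha~\cite[Theorem~1.1]{JO}.

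\begin{theorem}\label{thm:main}
If $G$ is a topological graph and $f\colon G\to G$ is continuous, then the induced map $\tilde f\colon C(G)\to C(G)$ satisfies $\htop(\tilde f)=\htop(f)$.
\end{theorem}

Before~\cite{JO}, the equality had been established for transitive graph maps by Kwietniak and Oprocha~\cite{KO}, for graph homeomorphisms by Lampart and Raith~\cite{LR}, and for all interval and tree maps by Matviichuk~\cite{M1,M2}. The proofs for trees and for general graphs both begin by determining the long-term behavior of continua. Matviichuk shows that each subcontinuum of a tree is asymptotically periodic or asymptotically degenerate. Jeli\'c and Oprocha describe all recurrent points of $\tilde f$, using Blokh's classification of $\omega$-limit sets, and then apply the variational principle. Their later paper~\cite{JO2} builds on this description to treat arbitrary orbits of $\tilde f$. These structural results are of independent interest, and we neither use nor recover them.

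Our approach is to mark one point in each continuum. The continua through a given point are unions of boundedly many sets, each taken from a family linearly ordered by inclusion. Every map preserves inclusions, so these continua have only polynomially many distinguishable orbit segments, no matter what $f$ is. All exponential growth must then come from the marked point, which moves under $f$. Circles in $G$ and irrational rotations need no separate treatment.

The two steps have classical models. Counting along a linear order is the idea behind the usual proof that circle homeomorphisms have zero entropy~\cite[Chapter~7]{W}, and our Lemma~\ref{lem:count} is a bound of the kind familiar from Vapnik--Chervonenkis theory (cf.~\cite{S}). For homeomorphisms of stars, a related coding of continua was used by Kati\'c, Milinkovi\'c and Peri\'c~\cite{KMP} to compute the polynomial entropy of $\tilde f$. The second step, in which time is cut into blocks, is Bowen's argument for the entropy of an extension~\cite[Theorem~17]{B}. It takes only a few lines here, so we include it. Our contribution is to apply these ideas to continua with a marked point.

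The paper has three further sections. Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:count} contains the count of continua through a point, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topological graphs}
A \emph{continuum} is a nonempty compact connected metric space. A \emph{topological graph} is a continuum $G$ that is the union of finitely many arcs, called \emph{edges}, any two of which meet only in common endpoints. (A loop is subdivided into arcs, and we disregard the one-point graph, for which Theorem~\ref{thm:main} is trivial.) The endpoints of edges are called \emph{vertices}. An edge with its endpoints removed is open in $G$ and contains no vertex. Any point of $G$ can be made a vertex by splitting at most one edge in two.

As in~\cite{JO}, we give each edge length one and let $d$ be the shortest path metric. Then every closed ball $B(x,\delta)=\{y\in G\colon d(x,y)\le\delta\}$ is a continuum. Neither entropy in Theorem~\ref{thm:main} depends on the choice of a compatible metric on $G$.

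\subsection{Dynamical systems}
Let $f$ be a continuous selfmap of a compact metric space $(X,d)$. For $n\ge1$ put
\[
d_n(x,y)=\max_{0\le i<n}d(f^i(x),f^i(y)).
\]
A set is \emph{$(n,\epsilon)$-separated} if $d_n(x,y)>\epsilon$ for any two of its distinct points $x,y$. Let $\sep(f,n,\epsilon)$ be the largest cardinality of such a set. If $S$ is an $(n,\epsilon)$-separated set of this cardinality, then every point of $X$ is within $d_n$-distance $\epsilon$ of some point of $S$. The \emph{topological entropy} of $f$ is
\[
\htop(f)=\sup_{\epsilon>0}\,\limsup_{n\to\infty}\frac1n\log\sep(f,n,\epsilon)\in[0,\infty].
\]

\subsection{Hyperspaces}
The set $C(X)$ of subcontinua of $X$ is a compact metric space under the \emph{Hausdorff metric}
\[
d_H(A,B)=\max\Bigl\{\max_{a\in A}d(a,B),\ \max_{b\in B}d(b,A)\Bigr\},
\]
and $\tilde f(A)=f(A)$ defines a continuous selfmap of it (see~\cite{N}). The entropy of $\tilde f$ is computed with the metrics
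\[
D_n(A,B)=\max_{0\le i<n}d_H(f^i(A),f^i(B)).
\]
For $x\in X$ we write $C_x(X)=\{A\in C(X)\colon x\in A\}$.

\section{Continua through a given point}\label{sec:count}

From now on $G$ is a graph with $e$ edges, $r=2e+2$, and $f\colon G\to G$ is continuous. The first lemma involves no dynamics.

\begin{lemma}\label{lem:count}
Let $x\in G$ and let $F_1,\dots,F_p$ be subsets of $G$. For $A\subset G$ put
\[
I(A)=\{l\colon A\cap F_l\ne\emptyset\}.
\]
Then $I$ takes at most $(p+1)^r$ values on $C_x(G)$.
\end{lemma}

\begin{proof}
Make $x$ a vertex. There are then at most $r$ pairs $(E,v)$ in which $E$ is an edge and $v$ is an endpoint of $E$. For $A\in C_x(G)$, let $A_{E,v}$ be the component of $A\cap E$ containing $v$, or the empty set if $v\notin A$.

We claim that $A$ is the union of the sets $A_{E,v}$. Let $z\in A$ lie on the edge $E=[u,v]$, ordered from $u$ to $v$. If $z\notin A_{E,u}\cup A_{E,v}$, then neither $[u,z]$ nor $[z,v]$ is contained in $A$, so there are $s,t\in E\setminus A$ with $s<z<t$. The nonempty set $A\cap(s,t)=A\cap[s,t]$ is open and closed in $A$, hence equal to $A$. This is impossible, because $A$ contains the vertex $x$. The claim follows, and it gives
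\[
I(A)=\bigcup_{(E,v)}I(A_{E,v}).
\]

Fix $(E,v)$ and let $A$ vary. Each $A_{E,v}$ is empty or a segment of $E$ starting at $v$, so these sets are linearly ordered by inclusion. The sets $I(A_{E,v})$ therefore form a chain of subsets of $\{1,\dots,p\}$, and such a chain has at most $p+1$ members. Thus each of the at most $r$ terms of the union takes at most $p+1$ values.
\end{proof}

We now take for the sets $F_l$ the preimages of the members of a fine cover.

\begin{lemma}\label{lem:block}
Let $\epsilon>0$ and let $U_1,\dots,U_q$ be a cover of $G$ by closed sets of diameter at most $\epsilon$. For every $k\ge1$ there is $\delta>0$ such that, for each $x\in G$, the continua meeting $B(x,\delta)$ can be partitioned into at most $(kq+1)^r$ classes of $D_k$-diameter at most $3\epsilon$.
\end{lemma}

\begin{proof}
Define $I$ as in Lemma~\ref{lem:count}, using the $kq$ sets $f^{-i}(U_j)$ with $0\le i<k$ and $1\le j\le q$. If two continua satisfy $I(A)=I(A')$, then for each $i<k$ the sets $f^i(A)$ and $f^i(A')$ meet the same members of the cover, so each point of either set is within $\epsilon$ of the other set. Hence
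\begin{equation}\label{eq:code}
I(A)=I(A')\quad\Longrightarrow\quad D_k(A,A')\le\epsilon.
\end{equation}

By uniform continuity, choose $\delta>0$ such that $\diam f^i(B(x,\delta))\le\epsilon$ for all $x\in G$ and $0\le i<k$. Fix $x$ and write $B=B(x,\delta)$. If a continuum $A$ meets $B$, then $A\cup B\in C_x(G)$. Moreover $D_k(A,A\cup B)\le\epsilon$, since for $i<k$ the set $f^i(B)$ meets $f^i(A)$ and has diameter at most $\epsilon$. Classify such continua $A$ by the value of $I(A\cup B)$. By Lemma~\ref{lem:count} there are at most $(kq+1)^r$ classes. If $A$ and $A'$ are in the same class, then by~\eqref{eq:code}
\[
D_k(A,A')\le D_k(A,A\cup B)+D_k(A\cup B,A'\cup B)+D_k(A'\cup B,A')\le3\epsilon.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The singletons form an isometric copy of $(G,f)$ inside $(C(G),\tilde f)$, so $\htop(f)\le\htop(\tilde f)$.

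For the reverse inequality, fix $\epsilon>0$ and a cover of $G$ by $q$ closed sets of diameter at most $\epsilon$. Fix $k\ge1$, take $\delta$ from Lemma~\ref{lem:block}, and for each $x\in G$ fix a partition $\mathcal P_x$ as in that lemma. Let $n\ge1$, let $m=\lceil n/k\rceil$, and let $S\subset G$ be an $(n,\delta)$-separated set of cardinality $\sep(f,n,\delta)$.

Given $A\in C(G)$, choose a point $a\in A$ and then $x\in S$ with $d_n(a,x)\le\delta$. For $0\le j<m$ we have $jk<n$, so the continuum $f^{jk}(A)$ meets the ball $B(f^{jk}(x),\delta)$, namely at $f^{jk}(a)$. It therefore belongs to a class $P_j\in\mathcal P_{f^{jk}(x)}$. Assign to $A$ the label
\[
(x,P_0,\dots,P_{m-1}).
\]
There are at most $|S|\,(kq+1)^{rm}$ labels. If $A$ and $A'$ have the same label, then $D_k(f^{jk}(A),f^{jk}(A'))\le3\epsilon$ for all $0\le j<m$, and so $D_n(A,A')\le3\epsilon$. Distinct members of an $(n,3\epsilon)$-separated subset of $C(G)$ thus have distinct labels, which shows that
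\[
\sep(\tilde f,n,3\epsilon)\le\sep(f,n,\delta)\,(kq+1)^{r\lceil n/k\rceil}.
\]
Since $\delta$ does not depend on $n$, we obtain
\[
\limsup_{n\to\infty}\frac1n\log\sep(\tilde f,n,3\epsilon)\le\htop(f)+\frac{r\log(kq+1)}{k}.
\]
Neither $q$ nor $r$ depends on $k$, so the last term tends to $0$ as $k\to\infty$. Taking the supremum over $\epsilon$ now gives $\htop(\tilde f)\le\htop(f)$.
\end{proof}

The proof is complete. We close with two comments on the method.

\begin{remark}\label{rem:bowen}
The balls and blocks can be replaced by a citation. Bowen's inequality~\cite[Theorem~17]{B} states that if $T\colon Z\to Z$ and $f\colon X\to X$ are continuous maps of compact metric spaces, and $\pi\colon Z\to X$ is a continuous surjection with $\pi\circ T=f\circ\pi$, then
\[
\htop(T)\le\htop(f)+\sup_{x\in X}\htop(T,\pi^{-1}(x)).
\]
Here $\htop(T,K)$ is defined like $\htop(T)$, but with separated subsets of $K$. Take $Z=\{(x,A)\colon x\in A\in C(G)\}$ and $T=f\times\tilde f$, which has both $f$ and $\tilde f$ as factors. The fiber over $x\in G$ is $\{x\}\times C_x(G)$. By Lemma~\ref{lem:count} and~\eqref{eq:code}, its $(k,\epsilon)$-separated subsets have at most $(kq+1)^r$ elements, so its entropy is zero. Hence $\htop(\tilde f)\le\htop(T)\le\htop(f)$.
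\end{remark}

\begin{remark}
In this form the argument also proves $\htop(\tilde f)=\htop(f)$ for every continuous selfmap of a \emph{$G$-like} continuum $X$, that is, one which for each $\eta>0$ admits a continuous map $g$ onto the fixed graph $G$ with fibers of diameter less than $\eta$. Examples are the pseudo-arc, the Knaster continuum and the solenoids. Remark~\ref{rem:bowen} uses the graph only through Lemma~\ref{lem:count} with closed sets $F_l$, so it suffices to check that statement in $X$. Choose one continuum $A\in C_x(X)$ for each value of $I$. Take $\eta$ smaller than all positive distances between these finitely many continua and the nonempty sets $F_l$. Then a chosen $A$ meets $F_l$ if and only if $g(A)$ meets $g(F_l)$. Since $g(A)\in C_{g(x)}(G)$, Lemma~\ref{lem:count} applied in $G$ bounds the number of chosen continua by $(p+1)^r$.
\end{remark}

\end{document}
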